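\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\def\Pom{{\rm I\!P}}
\def\bu{$\bullet$\ }

\title{\bf How to measure the Pomeron phase\\ without modelling the dipion amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pomeron--Primakoff interference in $\gamma p\to\pi^+\pi^-p$ is sensitive to the phase of the forward diffractive amplitude, but existing treatments need models of the interfering amplitudes. We express this phase through three azimuthal harmonics of the pion distribution and the known $P$-wave $\pi\pi$ phase shift $\delta_1$. Line shapes, luminosity and the degree of photon polarization drop out. Unitarity bounds the remainder, by about $0.01$~rad at dipion masses near $0.5$~GeV. In particular, the third harmonic changes sign at the mass where $\tan\delta_1$ equals the ratio of the real to the imaginary part of the Pomeron amplitude. We also give versions for unpolarized photons and untagged $ep$ collisions and estimate the statistical accuracy.
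\end{abstract}

\section{Introduction}

At high energy a forward diffractive amplitude is almost imaginary,
\be
\cA=|\cA|e^{i\delta_F},\qquad \delta_F=\frac\pi2-\chi,\qquad \tan\chi=\frac{\Re\cA}{\Im\cA}\,.
\label{def}
\ee
The small angle $\chi$ distinguishes between pictures of the Pomeron. A simple Regge pole gives $\chi=\pi(\alpha_\Pom-1)/2$, that is, $0.126$ for the intercept $1.08$ and $0.251$ for $1.16$. Multiple poles and cuts add terms that depend on energy. To know $\chi$ to ten per cent one must control every other phase in the problem to about $0.01$~rad.

For $\rho$ photoproduction the phase was measured at a few GeV through the interference of $\rho\to e^+e^-$ with Bethe--Heitler pairs \cite{DESY}. For collider energies Ginzburg and Ivanov \cite{GI} proposed the charge asymmetry of pions in
\be
\gamma p\to\pi^+\pi^-p\qquad (ep\to e\pi^+\pi^-p)\,,
\label{process}
\ee
which arises when Pomeron exchange interferes with photon exchange (the Primakoff effect). They work at dipion masses $1.1<M<1.4$~GeV and obtain $\delta_F$ from the shape of the overlap $\Re[D_1e^{i\delta_F}D_2^*]$. Here $D_1$ is a model built from $\rho$, $\rho'$, $\rho''$, and $D_2$ is a model built from $f_2(1270)$ and a background. Any common error in their relative phase goes directly into $\delta_F$. The region $M<1$~GeV was left open because of its complicated $C$-even amplitude.

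The asymmetry was later computed in a tensor-Pomeron model \cite{Bolz}. Hagiwara, Zhang, Zhou and Zhou \cite{HZZZ} found that linearly polarized photons give a $\cos3\phi$ term besides $\cos\phi$, and suggested using both to constrain the phase on nuclei. The latest studies \cite{Corey,Zhou} include the $f_2$. Ref.~\cite{Zhou} uses dispersive two-photon amplitudes and stresses that $\cos3\phi$ selects helicity two, but it takes a Breit--Wigner $\rho$ and sets $\chi=0$. All these papers calculate asymmetries from given amplitudes. We are not aware of a solution of the inverse problem that is free of such input.

\bu Here we give such a solution at small transverse momentum $k$ of the pair, in the mass region where $\pi\pi$ scattering is elastic.

{\it (i)} With linearly polarized photons, three azimuthal harmonics define a measurable complex number $Z(M)$ such that
\be
\chi\simeq\delta_1(M)-\arg Z(M)\,,
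\label{intro1}
\ee
where $\delta_1$ is the $P$-wave $\pi\pi$ phase shift. The error is limited by the inequality (\ref{main}), in which no partial wave is neglected. The bound is about $0.01$~rad near $M=0.5$~GeV.

{\it (ii)} For $\chi>0$ the third harmonic changes sign at a mass $M_0$ with
\be
\chi\simeq\delta_1(M_0)\,.
\label{intro2}
\ee
The phase can thus be read from the position of a zero. The two intercepts quoted above give $M_0\approx0.52$ and $0.60$~GeV.

{\it (iii)} The same zero, with a separately bounded shift, appears in a suitably weighted asymmetry for unpolarized photons. It also survives in $ep$ collisions with an undetected electron, the set-up of \cite{GI}.

Our main tool is Watson's theorem \cite{Watson}. Rescattering phases in diffractive dipion production were discussed long ago \cite{Pumplin}. That $\pi\pi$ phase shifts govern the mass dependence and the zeros of charge asymmetries is known from odderon searches \cite{HPST}. Azimuthal harmonics were proposed as a probe of relative phases in $\gamma\gamma\to\pi\pi$ in \cite{JZZ}. What we add is the use of the two-photon waves with $J\ge2$ as a reference whose phase is provably small, and the inversion that follows from it.

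\bu {\it Experimental set-up.} The most useful region is
\be
30<k<100\ \mbox{MeV},\qquad 0.35<M<0.64\ \mbox{GeV}\,.
\label{region}
\ee
Both pions are measured, and the proton need not be. For result {\it (i)} at an $ep$ collider, the scattered electron is tagged to fix the plane of polarization.

\bu Section 2 fixes the variables and the approximations. In Section 3 we derive the phases of the amplitudes. Section 4 contains the inversion, Section 5 the numerical estimates, and Section 6 a discussion of the limitations.

\section{Kinematics}

Transverse vectors refer to the $\gamma p$ collision axis. Let $m$ be the pion mass and $z$ the light-cone fraction of the photon momentum carried by the $\pi^+$. We put
\be
\vec k=\vec p_{+\bot}+\vec p_{-\bot},\qquad
\vec p=(1-z)\vec p_{+\bot}-z\vec p_{-\bot},\qquad
M^2=\frac{p^2+m^2}{z(1-z)}\,.
\ee
Azimuths are counted from $\vec k$. With $\beta=\sqrt{1-4m^2/M^2}$, the angles of the $\pi^+$ in the rest frame of the pair are given by
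\be
2z-1=\beta\xi,\qquad \xi=\cos\theta,\qquad
\vec p=\tfrac12\beta M\sin\theta\,(\cos\phi,\sin\phi)\,.
\ee
Interchanging the pions sends $(\xi,\phi)$ to $(-\xi,\phi+\pi)$. The photon has linear polarization of degree $\varepsilon$ along a vector $\vec e$ of azimuth $\psi$. The proton is unpolarized. We write
\be
d\sigma=W\,\beta\,dM^2\,dk^2\,d\xi\,d\phi\,\frac{d\psi}{2\pi}\,,
\ee
with $W=|\cA|^2$ for $\varepsilon=1$, and always symmetrize $W$ in $\xi$ at fixed $\phi$. We use the notation
\be
\av f=\frac12\int_{-1}^1f\,d\xi,\qquad \|f\|^2=\av{|f|^2}\,.
\ee

The derivation rests on four standard approximations.
\begin{itemize}
\item[(a)] The energy $\sqrt s$ is high. The hadronic component of the photon is frozen while it crosses the proton \cite{GW}. The minimal momentum transfer $m_pM^2/s$ is negligible compared with $k$; in the region (\ref{region}) it is below 1~MeV for $\sqrt s>20$~GeV.
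\item[(b)] Each amplitude is taken at its lowest order in $\alpha$, and isospin is conserved in $\pi\pi$ scattering.
\item[(c)] $\pi\pi$ scattering is elastic. This is exact for $M<4m=0.56$~GeV, and inelasticity becomes visible only near $0.92$~GeV \cite{PRR}.
\item[(d)] The strong amplitudes are smooth at $\vec k=0$. There the squares of the odderon, $\rho/\omega$ and proton-spin-dependent amplitudes are negligible compared with the square of the Pomeron one.
\end{itemize}
As in \cite{GI}, ``Pomeron'' means the whole exchange with vacuum quantum numbers.

\section{The amplitudes}

\bu {\bf Angular structure.} At $k=0$ the amplitude for a $C$-odd pair is linear in $\vec e$. Rotations about the axis and parity allow only the structure $\vec e\cdot\vec p$, so
\be
\cA_-=\cP(\xi)\cos(\phi-\psi)\,.
\label{Aminus}
\ee
The even function $\cP$ contains all odd waves. Its $P$-wave part is proportional to $\av{\cP\sin\theta}$.

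The only amplitude singular at $k\to0$ is one-photon exchange, which produces a $C$-even pair. Its pole term is $1/k$ times the on-shell $\gamma\gamma\to\pi^+\pi^-$ amplitude, with the second photon polarized along $\vec k$ \cite{BGMS}. Two structures are possible:
\be
\cA_+=\frac1k\left[H_0(\xi)\cos\psi+H_2(\xi)\cos(2\phi-\psi)\right].
\label{Aplus}
\ee
The even functions $H_\lambda$ describe total helicity $\lambda$ and contain even waves with $J\ge\lambda$. The $S$ wave, which is the difficult part of the amplitude, is the constant $\av{H_0}$. It is absent from $H_2$.

\bu {\bf Phases.} We repeat Watson's argument in a form that treats both amplitudes with one phase convention. By (a), $\cA=\langle\pi\pi,{\rm out}|\hat T|\gamma\rangle$, where $\hat T$ describes the passage through the proton. At $k=0$ write its strong part as $\hat T_1+i\hat T_2$, with Hermitian dispersive and absorptive parts.

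Let $\Theta$ be the antiunitary product of space and time inversion. Invariance under it gives $\Theta(\hat T_1+i\hat T_2)\Theta^{-1}=\hat T_1-i\hat T_2$, so $\hat T_1$ and $\hat T_2$ commute with $\Theta$. The one-photon operator is a real multiple of $\int d^2b\,e^{i\vec k\vec b}\hat\varrho(\vec b)$, where $\hat\varrho$ is the transverse charge density. It also commutes with $\Theta$, which reverses both $\vec b$ and $i$.

The operator $\Theta$ preserves momenta and leaves linearly polarized photon states unchanged. Let $f$ be a pair state with angular momentum $J$, isospin $I$ and a real angular wave function. By (c),
$\Theta|f,{\rm out}\rangle=|f,{\rm in}\rangle=e^{2i\delta_J^I}|f,{\rm out}\rangle$. For any $\hat O$ that commutes with $\Theta$ it follows that
\be
\langle f,{\rm out}|\hat O|\gamma\rangle^*
=\langle f,{\rm in}|\hat O|\gamma\rangle
=e^{-2i\delta_J^I}\langle f,{\rm out}|\hat O|\gamma\rangle\,.
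\label{watson}
\ee
The matrix element is therefore $e^{i\delta_J^I}$ times a real number.

Applying this to $\hat T_1$ and $\hat T_2$ in the $P$ wave ($\delta_1\equiv\delta_1^1$), we get
\be
\av{\cP\sin\theta}=e^{i\delta_1}(t_1+it_2)
=i\,|t_1+it_2|\,e^{i(\delta_1-\chi)},\qquad \tan\chi=t_1/t_2\,,
\label{Pphase}
\ee
with real $t_1$, $t_2$. We choose the overall sign so that $t_2>0$. This is the precise meaning of the phase (\ref{def}) for a pion pair. For a Regge pole, $\hat T$ is the signature factor times a Hermitian operator, and $\chi$ does not depend on $M$. Such independence is assumed in \cite{GI}. We allow $\chi$ to depend on $M$. We also put
\be
\arg\cP(\xi)=\frac\pi2+\delta_1-\chi+\vartheta(\xi)\,,
\label{vartheta}
\ee
where $\vartheta$ is due to the waves with $J\ge3$.

\bu {\bf The reference amplitude is almost real.} Expand $H_\lambda$ in orthonormal partial waves with coefficients $h_J$. Let $\tilde H_\lambda$ and $\tilde h_J$ be the same quantities for $\pi^0\pi^0$, with the factor for identical particles included. By (\ref{watson}) and isospin,
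\be
\begin{aligned}
h_J&=\sqrt{2/3}\,f_0\,e^{i\delta_J^0}+\sqrt{1/3}\,f_2\,e^{i\delta_J^2},\\
\tilde h_J&=\sqrt{1/3}\,f_0\,e^{i\delta_J^0}-\sqrt{2/3}\,f_2\,e^{i\delta_J^2},
\end{aligned}
\label{iso}
\ee
with real $f_0$, $f_2$. Hence $f_0^2+f_2^2=|h_J|^2+|\tilde h_J|^2$. For $J\ge2$ the Cauchy--Schwarz inequality gives
\be
(\Im h_J)^2\le\zeta^2\left(|h_J|^2+|\tilde h_J|^2\right),\qquad
\zeta^2=\max_{J=2,4,\dots}\left(\tfrac23\sin^2\delta_J^0+\tfrac13\sin^2\delta_J^2\right).
\ee
Put $H_0'=H_0-\av{H_0}$ and $H_2'=H_2$. Summing over $J\ge2$, we find
\be
\|\Im H_\lambda'\|^2\le\zeta^2\left(\|H_\lambda'\|^2+\|\tilde H_\lambda\|^2\right).
\label{ImH}
\ee
In particular,
\be
\|\Im H_2\|\le d\,\|H_2\|,\qquad d=\zeta\sqrt{1+\sigma_{00}/\sigma_{+-}^{(2)}}\,.
\label{d}
\ee
Here $\sigma_{00}$ is the $\gamma\gamma\to\pi^0\pi^0$ cross section and $\sigma^{(2)}_{+-}$ is the helicity-two part of the $\gamma\gamma\to\pi^+\pi^-$ cross section. The centrifugal barrier makes $\zeta$ very small at low mass.

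\bu {\bf Point-like pions.} For estimates we need the size of the amplitudes. In the Drell--S\"oding mechanism \cite{DS} either pion scatters off the proton:
\be
\cA\propto z(1-z)\left[T_+\Psi\big(\vec p-(1-z)\vec k\big)+T_-\Psi\big(\vec p+z\vec k\big)\right],
\label{DS}
\ee
with $\Psi(\vec p)=\vec e\cdot\vec p/(p^2+m^2)$ and $T_\pm=\sigma_{\pi p}(i+\tan\chi)\mp8\pi\alpha/k^2$. Expansion in $k$ gives
\be
\begin{gathered}
H_0=N(1-x),\qquad H_2=-Nx,\qquad \cP=N\,\frac{\sigma_{\pi p}\,p}{4\pi\alpha}\,(i+\tan\chi),\\
x=\frac{p^2}{p^2+m^2}=1-\frac{1-\beta^2}{1-\beta^2\xi^2},\qquad N^2=\frac{\alpha^3}{\pi M^4}\,.
\end{gathered}
\label{born}
\ee
The value of $N$ follows from the photon flux $(\alpha/\pi)(dM^2/M^2)(dk^2/k^2)$ and the Born cross section $d\sigma_{\gamma\gamma}/d\Omega=\alpha^2\beta[(1-x)^2+x^2]/2M^2$.

The inversion below takes only two discrete choices from (\ref{born}). One is the sign $\Re H_2<0$, so that
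\be
H_2=-|H_2|e^{i\eta(\xi)},\qquad |\eta|<\pi/2\,.
\ee
The other is the branch of an arcsine.

\section{Cross sections}

\subsection{Differential cross section. Photoproduction}

We square the sum of (\ref{Aminus}) and (\ref{Aplus}) and multiply the $\psi$-dependent terms by $\varepsilon$:
\begin{align}
2W={}&|\cP|^2+\frac2k\Re[\cP^*(H_0+H_2)]\cos\phi
+\frac{|H_0|^2+|H_2|^2+2\Re(H_0^*H_2)\cos2\phi}{k^2}\nonumber\\
&+\varepsilon\bigg\{\frac{|H_0|^2}{k^2}\cos2\psi+\frac2k\Re(\cP^*H_0)\cos(\phi-2\psi)\nonumber\\
&\qquad+\left[|\cP|^2+\frac{2\Re(H_0^*H_2)}{k^2}\right]\cos(2\phi-2\psi)\nonumber\\
&\qquad+\frac2k\Re(\cP^*H_2)\cos(3\phi-2\psi)+\frac{|H_2|^2}{k^2}\cos(4\phi-2\psi)\bigg\}.
\label{W}
\end{align}
The terms odd in $\phi\to\phi+\pi$ form the charge asymmetry.

Symmetry controls the omitted terms. A rotation by $\pi$ about the axis reverses $\vec k$ and $\vec p$ and leaves the polarization matrix unchanged. So a term of degree $n$ in $\vec k$ has parity $(-1)^n$ under $\phi\to\phi+\pi$. Odd harmonics therefore expand in $k^{-1},k,\dots$ and even ones in $k^{-2},k^0,k^2,\dots$

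A term of degree $-1$ needs the photon pole. Hence the interference of the Pomeron with the odderon and with the $\rho$, $\omega$ Reggeons enters the odd harmonics only at relative order $k^2$. The same is true of the helicity-flip amplitudes. At degree $0$, any interference of $C$-odd and $C$-even pairs is even in $\phi\to\phi+\pi$, hence odd in $\xi$, and the symmetrization removes it. It likewise removes the odd harmonics that come from two $C$-even amplitudes. Finally, the degree $0$ part of the squared photon exchange is of order $\alpha^2$ relative to $|\cP|^2$.

\bu {\bf The phase at a given mass.} From the measured distribution take
\begin{itemize}
\item $w_2$, the coefficient of $k^0\cos(2\phi-2\psi)$;
\item $w_3$, the coefficient of $(2/k)\cos(3\phi-2\psi)$;
\item $w_4$, the coefficient of $k^{-2}\cos(4\phi-2\psi)$.
\end{itemize}
By (\ref{W}),
\be
w_2=c|\cP|^2,\qquad w_3=c\Re(\cP^*H_2),\qquad w_4=c|H_2|^2 .
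\ee
The constant $c>0$ contains $\varepsilon$, the luminosity and the overall efficiency. The amplitude $H_0$ does not appear. With $\gamma=\arg\cP-\pi/2-\eta$ we obtain
\be
\sin\gamma(\xi)=\frac{w_3}{\sqrt{w_2w_4}}\,,\qquad
\gamma(\xi)=\delta_1-\chi+\vartheta(\xi)-\eta(\xi)\,.
\label{gamma}
\ee
Below the $\rho$ peak we take the branch $|\gamma|<\pi/2$. Now form two quantities from the data:
\be
Z=\av{\sin\theta\,\sqrt{w_2}\,e^{i\gamma}},\qquad
\kappa=\frac{\|\sqrt{w_4}\|\;\|\sin\theta\sqrt{w_2/w_4}\|}{|Z|}\,.
\label{Z}
\ee
Neither $\arg Z$ nor $\kappa$ depends on $c$. Our main result is
\be
\boxed{\ \big|\sin(\chi-\delta_1+\arg Z)\big|\le\sqrt2\,\kappa\,d\ }
\label{main}
\ee

To prove it, note that $Z=-i\sqrt c\,\av{\cP e^{-i\eta}\sin\theta}$, and compare this with $Z_0=-i\sqrt c\,\av{\cP\sin\theta}$. By (\ref{Pphase}), $\arg Z_0=\delta_1-\chi$ exactly, whatever the higher odd waves are. For $|\eta|<\pi/2$,
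\[
|e^{-i\eta}-1|=\frac{|\sin\eta|}{\cos(\eta/2)}\le\sqrt2\,\frac{|\Im H_2|}{|H_2|}\,.
\]
The Cauchy--Schwarz inequality and (\ref{d}) then give
\be
|Z-Z_0|\le\sqrt2\,\left\|\frac{\sin\theta\sqrt{w_2}}{|H_2|}\right\|\,\|\Im H_2\|\le\sqrt2\,\kappa\,d\,|Z|\,.
\ee
The distance from $Z$ to the line through $0$ and $Z_0$ is $|Z|\,|\sin(\arg Z-\arg Z_0)|$, and it cannot exceed $|Z-Z_0|$. This proves (\ref{main}).

\bu {\bf The zero of the asymmetry.} The phase $\delta_1$ rises from $0$ at threshold to $\pi/2$ at the $\rho$ peak. For positive $\chi$ above the small remainder, $\arg Z$ therefore passes through zero at some mass $M_0$. At that point
\be
\Im Z=\av{\sin\theta\;w_3/\sqrt{w_4}}=0,\qquad
\big|\sin\big(\chi-\delta_1(M_0)\big)\big|\le\sqrt2\,\kappa\,d\,.
\label{zero}
\ee
One can also do without $w_2$ and $w_4$. Suppose that $\av{g\,w_3}$ vanishes at $M_0$ for some weight $g(\xi)\ge0$, which may include an unknown acceptance in $\xi$. Then $w_3$ vanishes at some $\xi_*$, and (\ref{gamma}) gives
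\be
\chi=\delta_1(M_0)+\vartheta(\xi_*)-\eta(\xi_*)\,.
\label{zero2}
\ee
Both corrections are estimated in Section 5.

\bu {\bf Unpolarized photons.} Now we have only $u_0=c|\cP|^2$ and the coefficient $u_1=c\Re(\cP^*H)$ of $(2/k)\cos\phi$, where $H=H_0+H_2$. The $S$ wave, with its large phase, contributes to $u_1$. We remove it with a real weight of zero mean:
\be
R(M)=\av{g\,u_1/\sqrt{u_0}},\qquad \av g=0,\qquad\mbox{e.g. } g=3\xi^2-1\,.
\ee
Dividing by $\sqrt{u_0}$ cancels the modulus of $\cP$. By (\ref{vartheta}),
\be
R=\sqrt c\,\Im\left[e^{-i(\delta_1-\chi)}X\right],\qquad X=\av{g\,e^{-i\vartheta}H}\,.
\ee
At a zero of $R$ the number $X$ lies on the line of direction $e^{i(\delta_1-\chi)}$. Compare it with the real number $X_0=\Re\av{gH}$. Since $\av g=0$,
\[
X-X_0=i\av{g\,\Im(H_0'+H_2)}+\av{g\,(e^{-i\vartheta}-1)H}\,.
\]
The distance from $X_0$ to that line is at most $|X-X_0|$. Hence, when $R(M_0)=0$,
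\be
\big|\sin\big(\chi-\delta_1(M_0)\big)\big|\le
\frac{\|g\|}{|\Re\av{gH}|}\Big(\|\Im H_0'\|+\|\Im H_2\|+\|\vartheta H\|\Big).
\label{unpol}
\ee
The first two norms obey (\ref{ImH}). The $S$ wave remains only in the last one, multiplied by the small angle $\vartheta$.

\subsection{\boldmath $ep$ collisions}

Let the photon carry a fraction $y$ of the electron energy. If the electron is tagged, $\psi$ is the azimuth of its scattering plane and $\varepsilon\simeq(1-y)/(1-y+y^2/2)$. The harmonics containing $2\psi$ involve only transverse photons. Eqs.~(\ref{Aminus})--(\ref{d}) hold for a spacelike transverse photon too, with the two-photon cross sections taken at the same virtuality $Q^2$. Thus (\ref{main}) also gives the phase as a function of $Q^2$.

If the electron is not detected, one observes only $\vec K=\vec q+\vec k$, where $\vec q$ is the transverse momentum of the photon. The photon flux is the matrix \cite{BGMS}
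\be
dn_{ij}=\frac{\alpha}{\pi^2}\frac{dy}{y}\,
\frac{(1-y)q_iq_j+\frac14y^2(q^2+q_e^2)\delta_{ij}}{(q^2+q_e^2)^2}\,d^2q,\qquad q_e=m_ey\,.
\label{flux}
\ee
Its first term is fully polarized along $\vec q$ and its second is unpolarized.

We now count azimuths from $\vec K$. Let $\psi$ and $\phi_k$ be those of $\vec q$ and $\vec k$, so that $ke^{i\phi_k}=K-qe^{i\psi}$. The three odd harmonics in (\ref{W}) become $\cos(\phi-\phi_k)$, $\cos(\phi+\phi_k-2\psi)$ and $\cos(3\phi-\phi_k-2\psi)$. Their averages over $\psi$ with the factor $1/k$ follow from geometric series:
\be
\begin{aligned}
\int\frac{d\psi}{2\pi}\,\frac1{K-qe^{i\psi}}&=\frac1K &&(q<K),\\
\int\frac{d\psi}{2\pi}\,\frac{e^{-2i\psi}}{K-qe^{-i\psi}}&=-\frac K{q^2}&&(q>K),\\
\int\frac{d\psi}{2\pi}\,\frac{e^{-2i\psi}}{K-qe^{i\psi}}&=\frac{q^2}{K^3}&&(q<K).
\end{aligned}
\ee
Each integral vanishes outside the range shown. Integrating over $q$ for $q_e\ll K\ll M$, we get
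\begin{align}
\frac{dW^{ep}_{asym}}{dy}=\frac{\alpha}{\pi yK}\Big\{&\Re\big[\cP^*\big(LH-(1-y)H_0\big)\big]\cos\phi\nonumber\\
&+(1-y)\Re(\cP^*H_2)\cos3\phi\Big\},
\label{ep}
\end{align}
where $L=(1-y+y^2/2)\ln(K^2/q_e^2)-(1-y)$. The large logarithm agrees with \cite{GI}.

The convolution introduces only real coefficients. The $\cos3\phi$ term is proportional to $w_3$, so its zero obeys (\ref{zero2}), although it lacks the logarithmic enhancement. The $\cos\phi$ term obeys (\ref{unpol}) with $H_0$ multiplied by $1-(1-y)/L$, provided that $u_0$ is taken from events with $Q^2\ll M^2$.

\section{Estimates of the effect}

\subsection{Extracting the phase}

For $\delta_1$ we use the constrained dispersive fit of \cite{KPY}:
\be
\cot\delta_1=\frac{4(M_\rho^2-M^2)}{\beta^3M^2}
\left[\frac{2m^3}{M_\rho^2M}+B_0+B_1\frac{M-\sqrt{s_0-M^2}}{M+\sqrt{s_0-M^2}}\right],
\ee
with $B_0=1.052\pm0.011$, $B_1=0.17\pm0.05$, $M_\rho=773.6\pm0.9$~MeV and $\sqrt{s_0}=1.05$~GeV. It converts the position of the zero into the phase:
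\begin{center}
\begin{tabular}{l|cccccc}
$M_0$, GeV&0.40&0.45&0.50&0.52&0.55&0.60\\\hline
$\chi\simeq\delta_1(M_0)$&0.033&0.061&0.100&0.120&0.158&0.247\\
$\alpha_\Pom-1$ for a pole&0.021&0.039&0.064&0.077&0.100&0.157
\end{tabular}
\end{center}
The parameter errors amount to about $2\%$ of $\delta_1$. For intercepts up to $1.10$ the zero lies below the four-pion threshold, where approximation (c) is exact.

We evaluate the remainders at $M=0.52$~GeV, where $\beta^2=0.712$. For the moduli, which an experiment would supply, we use (\ref{born}). The averages over $|\xi|<\xi_0$ are
\be
\av x=1-u\ell,\qquad
\av{x^2}=1-2u\ell+\frac{u^2}2\left(\ell+\frac1{1-b^2}\right),
\label{moments}
\ee
with $u=1-\beta^2$, $b=\beta\xi_0$ and $\ell=b^{-1}\mathop{\rm artanh}b$. For $\xi_0=1$ they are $\av x=0.579$ and $\av{x^2}=0.362$.

\bu {\bf The bound (\ref{main}).} At this mass $\delta_2^0\approx0.008$, and the other even phases with $J\ge2$ are much smaller \cite{KPY}. Hence $\zeta\approx0.0065$. Further, $\sigma^{(2)}_{+-}=2\pi\alpha^2\beta\av{x^2}/M^2\approx150$~nb, while $\sigma_{00}\lesssim15$~nb \cite{CB}. This gives $d\approx0.007$. The point-like shapes give $\kappa=3\|x\|\,\|1-\beta^2\xi^2\|/2\beta^2=1.004$. Therefore
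\be
|\chi-\delta_1+\arg Z|\lesssim0.010\,.
\label{num}
\ee
The uncertainty of $\delta_1$ adds $0.002$.

The actual shift can be estimated and subtracted. With the Born ratio $f_0/f_2=\sqrt2$ in (\ref{iso}) and a dominant $D$ wave, $\eta\approx(2\delta_2^0+\delta_2^2)/3\approx0.005$, and $\chi\approx\delta_1-\arg Z-\eta$.

\bu {\bf Higher odd waves.} They do not enter (\ref{main}), but they do enter (\ref{zero2}) and (\ref{unpol}). Take $\sigma_{\pi p}\propto s^\Delta$ with $\Delta=0.08$ in (\ref{DS}). Then $\cP$ acquires the factor $z^\Delta+(1-z)^\Delta$, which is approximately proportional to $1+\frac12\Delta\ln(1-\beta^2\xi^2)$. The admixture is below $0.05$ and lacks the phase $\delta_1$, so $|\vartheta|\lesssim0.05\sin\delta_1=0.006$.

\bu {\bf The bound (\ref{unpol}).} Take $g=3\xi^2-1$. In units of $N$ we have $|\av{gH}|/\|g\|=0.31$, $\|H\|=0.37$, $\|H_0'\|^2=0.027$, $\|H_2\|^2=0.362$ and $\|\tilde H_0\|^2+\|\tilde H_2\|^2\lesssim0.037$. By (\ref{ImH}), the first two norms in (\ref{unpol}) sum to at most $\sqrt2\,\zeta\sqrt{0.426}=0.006$. With the above estimate of $\vartheta$, the whole bound is below $0.03$.

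\bu {\bf Electromagnetic corrections.} These lie outside approximation (b). The pair is neutral, so the logarithmic Coulomb phases of the two pions on the proton cancel. The attraction between the pions changes the difference of the $D$- and $P$-wave phases, and hence $\eta$, by $-\alpha(1+\beta^2)/4\beta\approx-0.004$. We have not calculated the other corrections of order $\alpha$.

\subsection{Numerical estimates}

\bu {\bf\boldmath $\gamma p$ collisions.} The event rate is dominated by $|\cP|^2$. Weight each event with $\cos(3\phi-2\psi)$. Per unit luminosity and phase space, (\ref{W}) gives the mean $\varepsilon|\cP||H_2|\sin\gamma/2k$ and the variance $|\cP|^2/4$. The contribution to $1/(\delta\chi)^2$ is thus $\varepsilon^2|H_2|^2\cos^2\gamma/k^2$, in which the Pomeron amplitude cancels. For the moment $R$ with the best weight, $g\propto H-\av H$, the factor $\varepsilon^2|H_2|^2$ is replaced by the variance of $H$ over $\xi$.

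For $\chi\approx0.125$ we have $\cos^2\gamma>0.94$ throughout (\ref{region}), and we set it to one. Using $dM^2/M^4=\beta\,d\beta/2m^2$, we obtain
\be
\frac1{(\delta\chi)^2}={\cal L}_{\gamma p}\,\Lambda\,\Sigma,\qquad
\Lambda=\ln\frac{k_{max}^2}{k_{min}^2}=2.41,\qquad
\Sigma=\frac{2\alpha^3}{m^2}\int_{0.6}^{0.9}\beta^2\,V\,d\beta\,.
\label{stat}
\ee
Here $2\alpha^3/m^2=15.5$~nb, $V_{pol}=\varepsilon^2\av{x^2}$ and $V_{unp}=4(\av{x^2}-\av x^2)$. From (\ref{moments}):
\begin{center}
\begin{tabular}{l|cccc}
$\beta$&0.6&0.7&0.8&0.9\\\hline
$V_{pol}/\varepsilon^2$&0.078&0.152&0.280&0.503\\
$V_{unp}$&0.040&0.067&0.098&0.112
\end{tabular}
\end{center}
Simpson's three-eighths rule gives $\Sigma_{pol}\approx0.70\,\varepsilon^2$~nb and $\Sigma_{unp}\approx0.23$~nb. With ${\cal L}_{\gamma p}$ in pb$^{-1}$,
\be
\delta\chi_{pol}\approx\frac{0.025}{\varepsilon\sqrt{{\cal L}_{\gamma p}}}\,,\qquad
\delta\chi_{unp}\approx\frac{0.043}{\sqrt{{\cal L}_{\gamma p}}}\,.
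\ee

For comparison, consider the unpolarized method of \cite{GI}, with its models taken as exact. In the notation of that paper, the same calculation and the Cauchy--Schwarz inequality give
\be
\Sigma=2\sigma_2\int dM^2\left(|D_2|^2-\frac{{\cal I}_{\rho f}^2}{|D_1|^2}\right)
\le2\sigma_2\left(C_2-\frac{(\Delta{\cal I}_{\rho f})^2}{C_1}\right)\approx0.06\ \mbox{nb}\,.
\ee
We used the values quoted there: $\sigma_2=0.42$~nb, $C_1=0.045$, $C_2=0.36$ and $\Delta{\cal I}_{\rho f}=0.114$. Near the $f_2$ peak the interference is close to maximal, so it is easy to observe but varies slowly with the phase.

Three effects modify these ideal figures.

{\it (i)} Slow pions may be lost. A cut $p>100$~MeV restricts $|\xi|$ to values below some $\xi_0$ and replaces $V$ by $\xi_0V(\xi_0)$. This lowers $\Sigma_{pol}$ by about $5\%$, but it lowers $\Sigma_{unp}$ to about $0.05$~nb.

{\it (ii)} Fitting a correction linear in $k^2$ multiplies (\ref{stat}) by
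\[
1-\frac2\Lambda\,\frac{k_{max}^2-k_{min}^2}{k_{max}^2+k_{min}^2}=0.31\,,
\]
which increases $\delta\chi$ by a factor $1.8$.

{\it (iii)} We have treated $|H_2|$ as known, whereas $w_4$ is the hardest coefficient to measure. A relative error $\epsilon_4$ in $w_4$ shifts $\chi$ by $\frac12\epsilon_4\tan\gamma$. This shift vanishes at $M_0$ and has opposite signs on its two sides.

\bu {\bf\boldmath $ep$ collisions.} Suppose that all electrons with $0.2<y<0.8$ are tagged over one decade of $Q^2\ll M^2$. Then
\be
\varepsilon^2{\cal L}_{\gamma p}={\cal L}_{ep}\,\frac\alpha\pi\,\ln10\int_{0.2}^{0.8}\frac{(1-y)^2\,dy}{y(1-y+y^2/2)}=0.0036\,{\cal L}_{ep}\,.
\ee
For ${\cal L}_{ep}=10$~fb$^{-1}$, the scale foreseen for the Electron--Ion Collider, we find $\delta\chi\approx0.004$, or $0.007$ with the extrapolation in $k^2$. Detector efficiency and resolution are not included.

\section{Discussion and conclusions}

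The Pomeron phase can be obtained from the reaction (\ref{process}) without a model of either dipion amplitude. The helicity-two amplitude serves as a phase reference, and the same pion distribution supplies both moduli. The central value requires one external function, the phase shift $\delta_1$. Within approximations (a)--(d) and the two discrete choices of Section 3, the inequalities (\ref{main}) and (\ref{unpol}) hold with all partial waves included. The numbers in Section 5 are estimates, because they use point-like moduli in place of data.

The region below 1~GeV, left open in \cite{GI}, is therefore the best place for the measurement. Its complicated $S$ wave can be projected out, and the remaining even waves are nearly real. The strong-interaction uncertainty (\ref{num}) is about a twelfth of the difference between the intercepts $1.08$ and $1.16$.

\bu The sign change is itself a testable prediction, and it needs the correct threshold behaviour of $\delta_1$. The constant-width Breit--Wigner factor of \cite{Zhou} has a phase of $0.35$ at $0.52$~GeV, against $\delta_1=0.12$. The difference is about twice the expected $\chi$, so that parametrization cannot be used to extract the phase at this mass.

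\bu The precise measurement refers to $M\approx0.5$~GeV. Towards the $\rho$ peak the bound (\ref{main}) remains valid but weakens, since $\delta_2^0$ grows. Identifying the result with the phase at the peak requires $\chi$ to be independent of $M$, as it is for a Regge pole. Eq.~(\ref{intro1}) allows this to be tested, and it also applies when $\chi<0$ and there is no zero.

\bu We have not treated collisions of heavy ions. There $k$ is comparable to the inverse nuclear radius, the Coulomb field is strong, and two photon sources interfere. Extending the bound (\ref{main}) to that case remains open.

\end{document}
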